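# A short proof of Gogolev's smooth conjugacy theorem on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolev proved that two Anosov diffeomorphisms near an irreducible toral automorphism with simple real spectrum are $C^{1+\nu}$ conjugate if they have the same periodic data and the intermediate foliations of one of them are transitive. We give a short proof from textbook facts. It reduces the theorem to a uniqueness statement for a linear functional equation, proved using the almost everywhere differentiability of monotone functions. The proof also lowers the required regularity from $C^2$ to $C^{1+\alpha}$.

## 1. Introduction

Let $L$ be a hyperbolic automorphism of $\mathbb T^d$ with irreducible characteristic polynomial and with real eigenvalues of distinct moduli. Number the eigenvalues so that
$$|\lambda_{1-l}|<\dots<|\lambda_0|<1<|\lambda_1|<\dots<|\lambda_k|,\qquad k+l=d.$$
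A diffeomorphism $f$ that is $C^1$-close to $L$ has corresponding one-dimensional invariant foliations $V_{1-l},\dots,V_k$. Following [Go], we say that $f$ has **Property $\mathcal A$** if, for each $j\notin\{1-l,k\}$, the leaves of $V_j$ through any nonempty open set have dense union.

Two diffeomorphisms $f,g$ near $L$ satisfy $h\circ f=g\circ h$ for a unique homeomorphism $h$ near the identity. They have the **same periodic data** if $D_pf^n$ and $D_{h(p)}g^n$ are conjugate whenever $f^np=p$.

**Theorem.** *There is a $C^1$-neighborhood $\mathcal U$ of $L$ with the following property. Let $f,g\in\mathcal U$ be $C^{1+\alpha}$ for some $\alpha>0$. If $f$ has Property $\mathcal A$ and $f,g$ have the same periodic data, then $h$ is a $C^{1+\nu}$ diffeomorphism for some $\nu>0$.*

### Previous results

For $C^r$ maps with $r\ge2$, this is Theorem A of Gogolev [Go]. The two-dimensional case is due to de la Llave, Marco and Moriyón (see [Ll]), and the three-dimensional case to Gogolev and Guysinsky [GG]. Periodic data do not suffice for reducible $L$ [Ll, Go].

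When one of the two maps is $L$ itself, Gogolev, Kalinin and Sadovskaya [GKS] gave a concise proof that also allows complex eigenvalues. It uses translations and the minimality of linear foliations. For global rigidity results see [DG, KS, W], and for other classes of nonlinear pairs see [GRH, MP]. I know of no proof of the full Theorem A other than the original one.

### What is new

The contribution is the proof. The argument in [Go] alternates between showing that $h$ preserves a foliation and showing that $h$ is smooth along it. Here both conclusions come from one identity,
$$A_i^g(hx,hy)=c_i\,A_i^f(x,y),$$
where $A_i$ is an affine coordinate on a strong unstable leaf, transverse to the next stronger foliation. Both sides solve the same linear equations, and Proposition 4 shows that they must be proportional. This removes the following parts of the original proof.

- Lemma 3 replaces the preliminary Lipschitz estimate for $h$ and the rectangle estimates of [Go, §6.4]. It also replaces all of [Go, §6.6], with its two cases, iterated pigeonhole argument, Hölder holonomy estimate and extra narrow-spectrum condition.
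- Lemma 2, a density argument, replaces the construction of a Pesin–Sinai measure and the Hopf argument.
- Neither Journé's lemma nor any theorem on the regularity of holonomies is used.

As a by-product, $C^{1+\alpha}$ regularity suffices. We do not address Gogolev's conjecture that Property $\mathcal A$ is superfluous.

We retain several earlier ideas. The function $A_i$ extends the affine distance of [GG] from curves to higher-dimensional leaves. The growth argument for (3) below, and the idea of spreading a derivative from one point with dense orbit, also come from [GG]. The sign argument in Proposition 4 is a linear version of [Go, Lemmas 6.8 and 6.10]. No result of those papers is assumed.

## 2. Standard facts and notation

We use irreducibility only through the fact that lines parallel to an eigenvector are dense in $\mathbb T^d$. This holds because the closure of an eigenline is an invariant subtorus. Replacing $L,f,g$ by their squares preserves this fact, the conjugacy, the foliations and the equality of periodic data. So we assume that all $\lambda_j>0$.

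Choose eigenvectors $e_j$ and declare them orthonormal. Fix positive numbers $\tau_j$ with $\tau_{j-1}<\lambda_j<\tau_j$ and $\tau_0=1$. We lift all objects to $\mathbb R^d$, choosing the lifts of maps close to $L$ or to the identity.

We use four standard results. We take $\mathcal U$ small enough that they apply to its elements and to their inverses.

**(S1) Invariant splitting** [Pe, Chapter 3]. There are Hölder vector fields $X_j$ on $\mathbb T^d$, forming a basis at every point, and Hölder functions $a_j$ such that
$$D_xf\,X_j(x)=a_j(x)X_j(fx),\qquad \tau_{j-1}<a_j<\tau_j. \tag{1}$$

**(S2) Structural stability** [KH, §§18.2, 19.1]. There is a bi-Hölder homeomorphism $\phi$ of $\mathbb T^d$, close to the identity, with $\phi\circ f=L\circ\phi$. We write its lift as $\phi=\sum\phi_je_j$.

**(S3) Livšic's theorem** [KH, Theorem 19.2.1]. If a positive Hölder function on $\mathbb T^d$ has product $1$ along every periodic orbit of $f$, then it equals $(P\circ f)/P$ for a positive Hölder function $P$.

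**(S4) The Hadamard–Perron theorem** [KH, Theorem 6.2.8], applied to the maps $v\mapsto f(f^nx+v)-f^{n+1}x$. For $0\le j\le k$ and $x\in\mathbb R^d$, define the slow and fast leaves
$$S_j(x)=\{y:|f^ny-f^nx|=O(\tau_j^{\,n})\},$$
$$F_{j+1}(x)=\{y:|f^{-n}y-f^{-n}x|=O(\tau_j^{-n})\},$$
where $n\to+\infty$. They are entire $C^1$ graphs of slope at most $1/2$ over $\operatorname{span}(e_s:s\le j)$ and $\operatorname{span}(e_s:s>j)$ respectively. Their tangent spaces are spanned by the corresponding $X_s$. The implied constants can be taken equal to $|y-x|$. On the unstable leaves $F_1(x)$, the map $f^{-1}$ contracts distances by a uniform factor $\kappa<1$. In the extreme case, $S_k(x)=\mathbb R^d$ and $F_{k+1}(x)=\{x\}$.

We record three consequences.

**Product structure.** Each of the families $S_j$ and $F_j$ is a partition of $\mathbb R^d$, invariant under $f$ and $\mathbb Z^d$. The leaves $S_j(x)$ increase with $j$ and the leaves $F_j(x)$ decrease. By the contraction principle, $S_j(x)\cap F_{j+1}(z)$ is a single point. This point depends continuously on $(x,z)$, because it is locally bounded and both leaf relations are closed. Likewise, for $1\le i\le m\le k$,
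$$W_{i,m}(x):=F_i(x)\cap S_m(x)$$
is a $C^1$ graph of uniformly bounded slope over $\operatorname{span}(e_i,\dots,e_m)$, tangent to $X_i,\dots,X_m$.

We have $W_{i,k}=F_i$ and $W_{m,m}=V_m$. Indeed, by (1), any curve through $x$ tangent to $X_m$ stays in $W_{m,m}(x)$. Nestedness of the leaves gives
$$z\in W_{i,m}(x),\ \ i\le j\le m\quad\Longrightarrow\quad W_{i,j}(x)\text{ meets }F_{j+1}(z)\cap S_m(z). \tag{2}$$

**Slow leaves are linear in the coordinates $\phi$.** Since $\phi-\mathrm{id}$ is bounded, $f^ny-f^nx=L^n(\phi y-\phi x)+O(1)$ for $n\in\mathbb Z$. Hence, for $j\ge0$,
$$\begin{aligned}y\in S_j(x)&\iff \phi_s(y)=\phi_s(x)\text{ for all }s>j,\\ y\in F_1(x)&\iff\phi_s(y)=\phi_s(x)\text{ for all }s\le0.\end{aligned} \tag{3}$$

**A flow along $V_m$.** For $1\le m\le k$, put
$$T^m_tx=S_{m-1}\big(\phi^{-1}(\phi x+te_m)\big)\cap F_m(x).$$
By (3), this is the unique point of $V_m(x)$ at which $\phi_m$ equals $\phi_m(x)+t$. Thus $T^m$ is a continuous flow commuting with $\mathbb Z^d$, and $t\mapsto T^m_tx$ is a homeomorphism from $\mathbb R$ onto $V_m(x)$. Moreover,
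$$f\circ T^m_t=T^m_{\lambda_mt}\circ f. \tag{4}$$

## 3. The transverse affine coordinate

Fix $1\le i\le k$. For $y\in F_i(x)$, set
$$\rho_i(x,y)=\prod_{n\ge1}\frac{a_i(f^{-n}x)}{a_i(f^{-n}y)}>0.$$
The product converges uniformly for bounded $|x-y|$, since $\log a_i$ is Hölder and $f^{-1}$ contracts the leaves. Clearly $\rho_i(x,z)=\rho_i(x,y)\rho_i(y,z)$.

**Definition.** An *$i$-cocycle* is a continuous real function $u$ on $\{(x,y):y\in F_i(x)\}$, invariant under simultaneous integer translations of $x$ and $y$, such that
$$u(x,z)=u(x,y)+\rho_i(x,y)\,u(y,z), \tag{5}$$
$$u(fx,fy)=a_i(x)\,u(x,y). \tag{6}$$

The $i$-cocycles form a vector space, and each satisfies $u(x,x)=0$. We say that $u$ *vanishes along* a foliation if $u(x,y)=0$ whenever $x$ and $y$ lie in one leaf. We say that $u$ is *monotone along $V_m$* if $u(x,\cdot)$ is weakly monotone on $V_m(x)$ for every $x$.

**Lemma 1.** *There is an $i$-cocycle $A_i$ such that $A_i(x,\cdot)$ is $C^1$ on $F_i(x)$, with derivative $\rho_i(x,\cdot)$ along $X_i$ and derivative $0$ along $X_j$ for $j>i$. The level sets of $A_i(x,\cdot)$ are exactly the leaves of $F_{i+1}$ in $F_i(x)$.*

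*Proof.* Let $\omega_x(v)$ be the coefficient of $X_i(x)$ when $v$ is written in the basis $(X_j(x))_j$. Write $x_n=f^{-n}x$ and $y_n=f^{-n}y$, and define
$$G_n(x,y)=a_i(x_1)\cdots a_i(x_n)\;\omega_{x_n}(y_n-x_n),\qquad y\in F_i(x).$$
For $j\ge i$, the derivative of $G_n(x,\cdot)$ along $X_j(y)$ is
$$\prod_{s=1}^n\frac{a_i(x_s)}{a_j(y_s)}\cdot\omega_{x_n}\big(X_j(y_n)\big).$$
For $j=i$ this tends to $\rho_i(x,y)$, because $|x_n-y_n|\to0$. For $j>i$ it tends to $0$, because $\max a_i<\min a_j$. Both limits are uniform for bounded $|x-y|$.

We have $G_n(x,x)=0$, and $x$ is joined to $y$ in the leaf by a path of length $O(|x-y|)$. Hence $G_n$ converges, uniformly for bounded $|x-y|$, to a continuous $\mathbb Z^d$-invariant function $A_i$ with the stated derivatives.

Equation (6) follows from $G_{n+1}(fx,fy)=a_i(x)G_n(x,y)$. Equation (5) holds because its two sides have the same differential in $z$ and agree at $z=y$.

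Finally, $A_i(x,\cdot)$ is constant on each leaf of $F_{i+1}$ in $F_i(x)$. By (2), each such leaf meets $V_i(x)$, on which $A_i(x,\cdot)$ is strictly monotone. So distinct leaves give distinct values. ∎

## 4. A leaf on which almost every orbit is dense

Call a point *transitive* if its forward orbit is dense in $\mathbb T^d$.

**Lemma 2.** *For each $1\le m\le k$, there is a leaf of $V_m$ on which almost every point, with respect to arc length, is transitive.*

*Proof.* By (3), $W=\phi^{-1}(\operatorname{span}(e_1,\dots,e_m))$ is an $f$-invariant leaf of $W_{1,m}$. We first show that almost every point of $W$ is transitive, with respect to the Riemannian volume of $W$. Fix a ball $B\subset\mathbb T^d$ of radius $2r$, and let $K\subset W$ be the closed set of points whose forward orbits avoid $B$. Since countably many open balls form a base, it suffices to show that $\operatorname{vol}K=0$.

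A *box* is a subset of $W$ that is a product of half-open intervals in the coordinates $\phi_1,\dots,\phi_m$. Let $B'$ be the ball of radius $r$ concentric with $B$. All lines parallel to $e_1$ are dense, so by compactness every sufficiently long segment parallel to $e_1$ meets $\phi(B')$.

Since $\phi-\mathrm{id}$ is bounded, we can therefore choose $R$ so that every box $Q$ with sides in $[R,2R)$ contains the $r$-neighborhood in $W$ of a point projecting into $B'$. This neighborhood misses $K$. These boxes have uniformly bounded diameter and $W$ is a Lipschitz graph. Hence, for some $c>0$, they all satisfy
$$\operatorname{vol}(Q\setminus K)\ge c\operatorname{vol}Q. \tag{7}$$

For each $n\ge0$, partition $W$ by the grid, based at the origin, whose $j$-th side is $R\,2^{-\lfloor n\log_2\lambda_j\rfloor}$. Call its boxes *cells of level $n$*. These partitions are nested and their cells shrink to points. So every open subset of $W$ is a countable disjoint union of cells.

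If $Q$ is a cell of level $n$, then $f^nQ$ is a box with sides in $[R,2R)$, and $\operatorname{diam}f^sQ=O(\kappa^{n-s})$ for $0\le s\le n$. The logarithm of the Jacobian of $f|_W$ is uniformly Hölder. Thus the Jacobian of $f^n|_W$ varies on $Q$ by a factor bounded independently of $Q$ and $n$. Since $f^nK\subset K$, applying (7) to $f^nQ$ gives
$$\operatorname{vol}(Q\cap K)\le(1-c')\operatorname{vol}Q$$
with a uniform $c'>0$. By summation, the same inequality holds for every open set in place of $Q$. Shrinking open sets down to a compact set $K'\subset K$ gives $\operatorname{vol}K'\le(1-c')\operatorname{vol}K'$. Hence $\operatorname{vol}K=0$.

Now suppose that almost every point of $W_{i,m}(x)$ is transitive, where $i<m$. By Lemma 1, $A_i(x,\cdot)$ restricts to a $C^1$ submersion on this leaf, and its level sets there are leaves of $W_{i+1,m}$. By Fubini's theorem, almost every point of one of these leaves is transitive. Starting from $W$ and repeating this step, we reach a leaf of $W_{m,m}=V_m$. ∎

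## 5. Uniqueness of cocycles

**Lemma 3.** *Let $1\le i\le m\le k$, and let $u$ be an $i$-cocycle that is monotone along $V_m$.*

1. *If $m=i$, then $u-cA_i$ vanishes along $V_i$ for some constant $c$.*
2. *If $m>i$, then $u$ vanishes along $V_m$.*

*Proof.* For $t\ne0$, the quotient
$$q_t(x)=\frac{u(x,T^m_tx)}{A_m(x,T^m_tx)}$$
is a continuous function on $\mathbb T^d$.

Let $V_m(x_0)$ be the leaf given by Lemma 2. By Lebesgue's theorem, the monotone function $u(x_0,\cdot)$ has a finite derivative almost everywhere on this leaf. In particular it has one at some transitive point $p$. By (5), $u(p,\cdot)$ is also differentiable along the leaf at $p$. Since $A_m(p,\cdot)$ has nonzero derivative there, the limit $c=\lim_{t\to0}q_t(p)$ exists and is finite.

Fix $t\neq0$. By (4) and (6),
$$q_t(f^np)=\prod_{s=0}^{n-1}\frac{a_i(f^sp)}{a_m(f^sp)}\cdot q_{\lambda_m^{-n}t}(p).$$
As $n\to\infty$, the right side tends to $c$ if $m=i$, and to $0$ if $m>i$. Every point of $\mathbb T^d$ is a limit of a subsequence of $(f^np)$. Hence $q_t\equiv c$ in the first case and $q_t\equiv0$ in the second. ∎

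The next proposition is the only place where Property $\mathcal A$ is used.

**Proposition 4.** *If $f$ has Property $\mathcal A$, then every $i$-cocycle that is monotone along $V_i$ is a constant multiple of $A_i$.*

*Proof.* By Lemma 3(1), it suffices to show that an $i$-cocycle $u$ vanishing along $V_i=W_{i,i}$ is zero. We prove by induction on $m$ that $u$ vanishes along $W_{i,m}$; the case $m=k$ is the claim. Suppose that $i<m\le k$ and that $u$ vanishes along $W_{i,m-1}$. Write
$$T_t=T^m_t,\qquad U_t(x)=u(x,T_tx).$$

*Step 1: for fixed $t$, the function $U_t$ on $\mathbb T^d$ does not take both signs.* Let $x'\in V_i(x)$. The points $T_tx$ and $T_tx'$ lie in $F_i(x)$ and have the same coordinates $\phi_j$ for $j\ge m$. By (3), they lie in one leaf of $W_{i,m-1}$. Therefore $u(T_tx,T_tx')=0$, and also $u(x,x')=0$. Expanding $u(x,T_tx')$ by (5), once through $T_tx$ and once through $x'$, gives
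$$U_t(x)=\rho_i(x,x')\,U_t(x').$$
So the disjoint open sets $\{U_t>0\}$ and $\{U_t<0\}$ are unions of leaves of $V_i$. Since $1\le i<k$, Property $\mathcal A$ says that each of them is empty or dense. Hence one of them is empty.

*Step 2: $u$ is monotone along $V_m$.* By (5),
$$U_{s+t}(x)=U_s(x)+\rho_i(x,T_sx)\,U_t(T_sx). \tag{8}$$
Suppose that $U_s(x)>0>U_t(y)$ for some $x,y$ and some $s,t>0$. By continuity we may take $s$ and $t$ rational, so both are multiples of some $\delta>0$. By (8), both $U_s(x)$ and $U_t(y)$ are then linear combinations of values of $U_\delta$ with positive coefficients. This contradicts Step 1. Thus the numbers $U_t(x)$ with $t>0$ are either all nonnegative or all nonpositive. By (8), $t\mapsto U_t(x)$ is monotone.

*Step 3.* By Lemma 3(2), $u$ vanishes along $V_m$. Given $z\in W_{i,m}(x)$, (2) provides a point $y\in W_{i,m-1}(x)\cap V_m(z)$. Then $u(x,z)=u(x,y)+\rho_i(x,y)u(y,z)=0$. ∎

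## 6. Proof of the theorem

Superscripts indicate which map an object belongs to. We have $h=(\phi^g)^{-1}\circ\phi^f$.

**Matching the multipliers.** If $f^np=p$, the eigenvalues of $D_pf^n$ are the products $\prod_{s=0}^{n-1}a^f_j(f^sp)$, and they increase with $j$. The same holds for $g$. Since the periodic data agree, (S3) gives positive Hölder functions $P_j$ with
$$\frac{a_j^g}{a_j^f\circ h^{-1}}=\frac{P_j\circ g}{P_j}.$$
Replace $X_j^g$ by $P_jX^g_j$. Then (S1) still holds for $g$, and now
$$a_j^g\circ h=a_j^f\qquad\text{for all }j. \tag{9}$$
We construct $\rho_i^g$ and $A_i^g$ from these rescaled fields.

**Derivatives along the leaves.** By (3), $h$ maps leaves of $S^f_j$ onto leaves of $S^g_j$ for $j\ge0$, and leaves of $F_1^f$ onto leaves of $F_1^g$.

Suppose that $1\le i\le k$ and that $h$ maps leaves of $F_i^f$ onto leaves of $F_i^g$. Then it does the same for $V_i=F_i\cap S_i$. By (9), $\rho_i^g(hx,hy)=\rho_i^f(x,y)$, and so $(x,y)\mapsto A_i^g(hx,hy)$ is an $i$-cocycle for $f$. As a function of $y$ it is continuous and injective on $V_i^f(x)$, hence strictly monotone. Proposition 4 gives a constant $c_i\neq0$ such that
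$$A_i^g(hx,hy)=c_i\,A_i^f(x,y)\qquad\text{for all }y\in F_i^f(x). \tag{10}$$
Comparing zero sets and using Lemma 1, we get $h(F^f_{i+1}(x))=F^g_{i+1}(hx)$. By induction, (10) holds for every $1\le i\le k$.

The functions $A_i^f(x,\cdot)$ and $A_i^g(hx,\cdot)$ are $C^1$ coordinates on $V_i^f(x)$ and $V_i^g(hx)$. At $x$ and $hx$ they have derivative $1$ along $X_i^f$ and $X_i^g$ respectively. So (10) shows that $h$ is $C^1$ on each leaf of $V_i^f$, and that its derivative sends $X_i^f(x)$ to $c_iX_i^g(hx)$.

The hypotheses are unchanged when $L,f,g$ are replaced by their inverses. Hence the same conclusion holds for the indices $j\le0$, with constants $c_j\ne0$. Define an invertible matrix $M(x)$ by
$$M(x)X_j^f(x)=c_jX_j^g(hx),\qquad 1-l\le j\le k.$$
Choose $\nu>0$ such that $M$ and all the $X_j^f$ are $\nu$-Hölder. We have shown that
$$(h\circ\gamma)'=M(\gamma)\,\gamma' \tag{11}$$
for every $C^1$ arc $\gamma$ in a leaf of any $V_j^f$.

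**Differentiability.** Let $r=|y-x|$ be small, and write $y-x=\sum_jt_jX_j^f(x)$, so that $t_j=O(r)$. Starting at $x$, follow $X_j^f$ along the leaf of $V_j^f$ for time $t_j$, for each $j$ in turn. This path has length at most $Cr$, with $C$ uniform. It ends at $y+O(r^{1+\nu})$, which is within $r/2$ of $y$.

Repeat the construction from the new endpoint, and continue. We obtain a path $\gamma$ from $x$ converging to $y$, made of countably many leaf arcs, of total length at most $2Cr$. By (11) and the continuity of $h$,
$$h(y)-h(x)-M(x)(y-x)=\int\big(M(\gamma(t))-M(x)\big)\gamma'(t)\,dt=O(r^{1+\nu}).$$
Thus $h$ is differentiable and $Dh=M$. Since $M$ is $\nu$-Hölder and invertible, the homeomorphism $h$ is a $C^{1+\nu}$ diffeomorphism. ∎
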